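\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{multicol}
\usepackage{amsmath,amssymb}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\result}[2]{\par\smallskip\noindent\textbf{Result #1.} \emph{#2}\par\smallskip}

\begin{document}
\title{Rotating and Time-Dependent $2+1$ Dimensional Einstein-Born-Infeld
Solutions and a Singularity Theorem for Angular Electric Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Two classes of solutions of $2+1$ gravity coupled to nonlinear electrodynamics
are determined completely, for a general Lagrangian and any cosmological
constant $\Lambda$. No Killing vector is assumed, and both classes contain
arbitrary functions. They include all stationary circularly symmetric
solutions with an angular electric field, which are elementary in Born-Infeld
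theory with $\Lambda=0$. We also study the singularities. A stationary annular
space-time with spacelike slices, no horizon and a nonzero electromotive force
is proved to be null geodesically incomplete, without circular symmetry or
asymptotic conditions. Time dependence avoids the naked singularity: for
$\Lambda<0$ we find Born-Infeld black holes with an angular field and bounded
curvature, and the exact bound on their field. The dominant energy condition
holds.
\end{abstract}
\begin{multicols}{2}

Gravity in $2+1$ dimensions has served as a solvable model since the work of
Deser, Jackiw and 't~Hooft~\cite{DJH}, and the black hole of Ba\~nados,
Teitelboim and Zanelli (BTZ)~\cite{BTZ} started a long search for solutions
with matter. The matter in this paper is nonlinear electrodynamics (NED), in
particular that of Born and Infeld~\cite{BI}.

Cataldo and Garc\'{\i}a~\cite{CG} obtained the Born-Infeld black hole with a
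radial electric field. The field can also point along the circles. Static
solutions with such an angular field were found by Cataldo~\cite{C02} in
Maxwell theory and by Mazharimousavi et al.~\cite{MHG} for a power Lagrangian.
Kuniyasu~\cite{K} derived a Born-Infeld solution with $\Lambda=0$ from the
ansatz $g_{tt}\propto g_{\theta\theta}$ and showed that it has a naked
singularity. A metric of this form had been given for a general Lagrangian by
Blagojevi\'c et al.~\cite{BCM} in gravity with torsion. Recently
Cataldo~\cite{C26} treated the static circular case without this ansatz, and
left the stationary case aside. To our knowledge, rotating solutions with an
angular field have been given only for the Maxwell~\cite{GD} and
$\sqrt{|F|}$~\cite{CB} Lagrangians. Without symmetry, Podolsk\'y and
Papaj\v{c}\'{\i}k~\cite{PP} integrated the Kundt class in Maxwell theory.

Here we first find all solutions whose field strength is constant on the flux
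sheets defined below, among them all rotating solutions with an angular field
(Result~1). Then we find all electric Kundt solutions (Result~2). We decide
which Born-Infeld solutions of the first class are singular (Result~3). Last,
we show that the singularity of~\cite{K} is an instance of a general theorem
(Result~4).

We start from the action
\begin{equation}
I=\frac12\int d^3x\sqrt{-g}\,\bigl(R-2\Lambda+\alpha L(F)\bigr),
\end{equation}
where $F=F_{\mu\nu}F^{\mu\nu}$ and $\alpha>0$. The Born-Infeld Lagrangian is
\begin{equation}
L=4b^2\left(1-\sqrt{1+F/2b^2}\right),\quad b>0.
\label{BI}
\end{equation}
The sign of the matter term is chosen to give the stress tensor of~\cite{K}:
\begin{equation}
\begin{split}
&G^\mu_\nu+\Lambda\delta^\mu_\nu=T^\mu_\nu,\\
&T^\mu_\nu=\alpha\left(\tfrac12L\delta^\mu_\nu
-2L_{,F}F^{\mu\lambda}F_{\nu\lambda}\right).
\end{split}
\label{ein}
\end{equation}
Write the field two-form as $\bF=i_f\vol$ and put $\varepsilon=-2\alpha L_{,F}$.
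We use one letter for a vector and its one-form. Then $F=-2f_\mu f^\mu$, the
NED equations are
\begin{equation}
d\bF=0,\qquad d(\varepsilon f)=0,
\label{ned}
\end{equation}
and (\ref{ein}) implies
\begin{equation}
R_{\mu\nu}=\varepsilon f_\mu f_\nu+(\text{scalar})\,g_{\mu\nu}.
\label{ric}
\end{equation}

The field is called electric where $F<0$. There $f=En$, with $E>0$ and $n$ a
unit spacelike vector, and
\begin{equation}
\begin{split}
&T_{\mu\nu}=p\,n_\mu n_\nu-\rho\,(g_{\mu\nu}-n_\mu n_\nu),\\
&p=\tfrac{\alpha}{2}L(-2E^2),\quad \rho=Ep_{,E}-p.
\end{split}
\label{T}
\end{equation}
Note that $p_{,E}=\varepsilon E$. Throughout, $L$ and the fields are smooth,
and we assume that
\begin{itemize}
\item[(A)] $\varepsilon>0$, and $p_{,E}$ is not constant on any interval.
\end{itemize}
The first condition gives the null energy condition. The Maxwell and
Born-Infeld theories satisfy both.

Consider an electric field. By (\ref{ned}), $\varepsilon f=dx$ locally. We call
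the timelike surfaces $x=\text{const}$ \emph{flux sheets}; they are the world
sheets of the field lines. Fix a constant $Q>0$, define $r$ by $E=Q/r^2$, and
carry coordinates $x^i$ from one sheet along $n$. Then
\begin{equation}
\begin{split}
&ds^2=A^2dx^2+r^2\gamma_{ij}dx^idx^j,\\
&A=1/p_{,E},\qquad \bF=Q\,\vol_\gamma ,
\end{split}
\label{gen}
\end{equation}
and (\ref{ned}) reduces to $\partial_x\det\gamma=0$.

Let a prime denote $n=A^{-1}\partial_x$. The extrinsic curvature of a sheet is
$\Theta\delta^i_j+\sigma^i_j$, where $\Theta=r'/r$ and
$\sigma=\frac12\gamma^{-1}\gamma'$ is traceless. Let $D$ and $\kappa$ be the
connection and the Gauss curvature of $r^2\gamma$. The equations for $G_{nn}$,
$R_{nn}$, $R_{ni}$ and the traceless part of $R^i_j$, which together are
equivalent to (\ref{ein}), read
\begin{gather}
\Theta^2-\tfrac12\tr\sigma^2-\kappa=p-\Lambda,\label{e1}\\
\frac{r''}{r}+\tfrac12\tr\sigma^2+\frac{D^2A}{2A}=-\rho-\Lambda,\label{e2}\\
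D_j\sigma^j_i=\partial_i\Theta,\label{e3}\\
\partial_x(r^2\sigma^i_j)=-r^2\bigl(D^iD_j-\tfrac12\delta^i_jD^2\bigr)A.
\label{e4}
\end{gather}

First, suppose that $E$ is constant on each sheet. This is a spacelike
analogue of the comoving fluids integrated by Barrow et al.~\cite{BST}. Put
$dz=A\,dx$, so that $r=r(z)$. Equation (\ref{e4}) gives $\sigma=C(x^i)/r^2$,
hence
\begin{equation}
\begin{split}
&ds^2=dz^2+r^2\left[\gamma_0\exp(2wC)\right]_{ij}dx^idx^j,\\
&\bF=Q\,\vol_{\gamma_0},\qquad w=\int dz/r^2,
\end{split}
\label{sol1}
\end{equation}
where $\gamma_0$ is $\gamma$ on the sheet $w=0$. A traceless $2\times2$ matrix
obeys $C^2=s\mathbf 1$. The scalar $s$ does not depend on $z$, and by
(\ref{e2}) it does not depend on $x^i$. Equation (\ref{e2}) and its first
integral are then
\begin{equation}
\begin{split}
&r''=\tfrac12V_{,r},\qquad r'^2=V,\\
&V=k+\frac{s}{r^2}+r^2\bigl[p(Q/r^2)-\Lambda\bigr],
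\end{split}
\label{V}
\end{equation}
with a constant $k$. Equation (\ref{e1}) says that $\gamma$ has constant
curvature $k$ on each sheet, and (\ref{e3}) says that $C$ is divergence free.

In null coordinates, $\gamma_0=-2\Omega\,du\,d\bar u$, a symmetric traceless
divergence-free tensor has the form
\[
\gamma_0C=W(u)du^2+\bar W(\bar u)d\bar u^2,
\]
and $s=W\bar W/\Omega^2$. If $s\ne0$, we can reparametrize $u$ and $\bar u$ so
that $W$ and $\bar W$ are constant, and then $\Omega$ is constant too. If
$s=0$, one of $W,\bar W$ vanishes on the whole coordinate rectangle, say
$\bar W$, and we bring $\gamma_0$ to a standard form of curvature $k$. So two
cases remain:
\begin{itemize}
\item[(a)] $k=0$, and $\gamma_0$, $C$ are constant matrices with $\tr C=0$ and
$\gamma_0C$ symmetric;
\item[(b)] $s=0$, and for an arbitrary $W(u)$
\[
\gamma=-2du\,dv+\bigl[kv^2+2wW(u)\bigr]du^2 .
\]
\end{itemize}
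In both cases $\gamma$ has curvature $k$ and $C$ is divergence free for every
$w$, so all the equations hold. We conclude the following.

\result{1}{For any $\Lambda$ and any $L$ obeying (A), the electric solutions
with $E$ constant on the flux sheets are locally exactly (\ref{sol1}),
(\ref{V}) with (a) or (b).}

Case (b) need not have any symmetry. Take $k\ne0$ and $r'\neq0$. A Killing
vector preserves $E$ and $n$ by (\ref{T}), so it is a Killing vector of
$\gamma_0$ which preserves $W du^2$. Since
$\gamma_0=4du\,d\bar u/[k(u-\bar u)^2]$ with $\bar u=u+2/(kv)$, it equals
$P(u)\partial_u+P(\bar u)\partial_{\bar u}$, where $P$ is a polynomial of
degree at most two and $P^2W$ is constant. For $W=e^u$ this forces $P=0$.

Now let us extract the rotating solutions. A Killing vector $\xi$ satisfies
$d{*d\xi}=\pm2{*\mathrm{Ric}(\xi)}$, where the sign depends on conventions.
Contracting with $\xi$ and using (\ref{ric}), we get
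\begin{equation}
d\,(i_\xi{*d\xi})=\pm2\,\varepsilon\,g(f,\xi)\,i_\xi\bF .
\label{twist}
\end{equation}
Let $g$ and $\bF$ be stationary and circularly symmetric, and let the constant
$F_{t\theta}$ be nonzero. Evaluate (\ref{twist}) for $\xi=\partial_t$ on
$\partial_\theta$, and conversely. The left side vanishes, so $f$ is orthogonal
to the $(t,\theta)$ orbits, as was shown in~\cite{CB}. It is also transverse to
them, because $F_{t\theta}\ne0$. Hence the orbits never become null, and there
is no horizon. The orbits are the flux sheets, and we are in case (a).

Put $w=0$ on a sheet with spacelike circles. By rescaling $t$ and $Q$ and
rotating $\theta$ uniformly, we set $\gamma_0=-dt^2+d\theta^2$. The general
solution is then
\begin{equation}
\begin{split}
&ds^2=r^4dw^2+r^2\cosh(2\sqrt s\,w)(-dt^2+d\theta^2)\\
&+r^2\frac{\sinh(2\sqrt s\,w)}{\sqrt s}
\bigl[m(dt^2+d\theta^2)-2j\,dt\,d\theta\bigr],
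\end{split}
\label{rot}
\end{equation}
with $F_{t\theta}=Q$, constants $m$ and $j$, and $s=m^2-j^2$ of any sign.

For the theory of~\cite{K}, that is (\ref{BI}) with $\Lambda=0$, the remaining
integral is elementary. Put $Y=rr'$. It is a good coordinate, since
$Y'=r^2(p-\rho)<0$ by (\ref{rp}) below. Equation (\ref{V}) is $Y^2-s=r^4p$.
Solving it for $r$ and using $d\ln r=Ydw$, we find
\begin{equation}
\begin{split}
r^4&=\frac{(Y^2-s)^2}{4\alpha b^2(Y^2-s-\alpha Q^2)},\\
dw&=\frac{dY}{Y^2-s}-\frac{dY}{2(Y^2-s-\alpha Q^2)},
\end{split}
\label{elem}
\end{equation}
where $\alpha Q^2<Y^2-s<2\alpha Q^2$. The solution of~\cite{K} is the case
$m=j=0$, with $t\to t/r_0$ and $Q=r_0E_0$.

Second, we let $E$ vary on the sheets, and suppose that the space-time is
Kundt. This means that it has a null geodesic vector field $K$ without
expansion. The Raychaudhuri equation and (\ref{ric}) give $g(n,K)=0$. The
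expansion is then $g(n,\nabla_nK)=K(\ln A)$, so $K(E)=0$ by (A). The geodesic
condition $g(n,\nabla_KK)=0$ gives $\gamma'(K,K)=0$, so the direction of $K^i$
is independent of $x$. Choosing $K\propto\partial_v$ and
$\vol_\gamma=du\wedge dv$, we have
\begin{equation}
\gamma=-2du\,dv+H\,du^2,\qquad r=r(u,x).
\label{kundt}
\end{equation}
Here $\kappa=H_{,vv}/2r^2$ and $D^2A=0$. The only nonzero components of
$\sigma^i_j$ and $D^iD_jA$ are $\sigma^v_u=-H'/2$ and
\[
D^vD_uA=\frac1{r^2}\Bigl[\Bigl(\frac{2r_{,u}}r+\frac{H_{,v}}2\Bigr)A_{,u}
-A_{,uu}\Bigr].
\]
For each $u$, equation (\ref{e2}) gives (\ref{V}) with $s=0$ and $k=k(u)$.
Equations (\ref{e1}) and (\ref{e3}) give
\begin{equation}
\begin{split}
&H=k(u)v^2+H_1(u,x)\,v+H_0(u,x),\\
&H_1'=-2\Theta_{,u}.
\end{split}
\label{H1}
\end{equation}

The part of (\ref{e4}) linear in $v$ is
$\partial_x(r^2\Theta_{,u})=-kA_{,u}$. It holds identically. Indeed,
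(\ref{e1}) and (\ref{e2}) imply $2A\Theta\Theta_{,u}=E_{,u}+A\kappa_{,u}$ and
$\Theta_{,x}=-E-A\kappa$, so
\[
\partial_x(r^2\Theta_{,u})=r^2(2A\Theta\Theta_{,u}+\Theta_{,xu})
=-r^2\kappa A_{,u}.
\]
The rest of (\ref{e4}) is
\begin{equation}
\partial_x(r^2H_0')=\Bigl(\frac{4r_{,u}}r+H_1\Bigr)A_{,u}-2A_{,uu}.
\label{H0}
\end{equation}
Thus $r$, $H_1$ and $H_0$ follow in turn by quadratures.

\result{2}{For any $\Lambda$ and any $L$ obeying (A), the electric Kundt
solutions are locally exactly (\ref{gen}) with (\ref{kundt})--(\ref{H0}), where
$r$ solves (\ref{V}) with $s=0$ and $k=k(u)$.}

The function $k(u)$ and the profile $E(u)$ on one sheet can be chosen freely,
as long as $V>0$. These solutions are therefore exact waves of arbitrary shape
which run along the field lines.

Next we turn to the singularities. In $2+1$ dimensions
$\mathcal R=R_{\mu\nu\lambda\sigma}R^{\mu\nu\lambda\sigma}$ equals
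$4G_{\mu\nu}G^{\mu\nu}$, so
\begin{equation}
\mathcal R=8(\rho+\Lambda)^2+4(p-\Lambda)^2 .
\end{equation}
For the Born-Infeld field, with $\beta=2\alpha b^2$,
\begin{equation}
\begin{split}
p&=\beta\bigl(1-\sqrt{1-E^2/b^2}\bigr),\\
\rho&=p\big/\sqrt{1-E^2/b^2}.
\end{split}
\label{rp}
\end{equation}
Thus $\mathcal R$ diverges exactly when $E\to b$.

Consider a Born-Infeld solution of Result~1 on its maximal range of $z$. Put
$\lambda=-\Lambda$, $y_*=Q/b$ and $y=r^2=y_*\cosh\chi$ with $\chi>0$. Equation
(\ref{V}) becomes $y'^2=4U$, $y''=2U_{,y}$, where
\begin{equation}
\begin{split}
&U=s+ky+\lambda y^2+B,\\
&B=y^2p=\alpha Q^2(1+e^{-2\chi}).
\end{split}
\end{equation}
Here $B_{,y}<0$, and $B_{,y}\to-\infty$ as $y\to y_*$.

If $\inf y=y_*$, then $U\ge0$ just above $y_*$, and so $U(y_*)>0$. Therefore
$y_*$ is reached at finite $z$ and $w$. The metric is continuous up to this
boundary, which is timelike. It is a naked singularity.

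If $y_0=\inf y>y_*$, then $\mathcal R$ is bounded, and $z$ covers the real line
because $U=O(y^2)$. This requires $U(y_0)=0$ and $U_{,y}(y_0)\ge0$. Conversely,
the solution which starts at such a root stays in $y\ge y_0$. For $\lambda\le0$
there is no such root, since $U$ in case (a) and $U/y$ in case (b) have
negative derivative. For $\lambda>0$ put
\[
\nu=\sqrt{\lambda(\lambda+2\beta)},\qquad
\tanh\chi_0=\frac{\beta}{\beta+\lambda}.
\]
In cases (a) and (b) respectively,
\begin{align*}
U&=s+\tfrac12y_*^2\bigl[\beta+\lambda+\nu\cosh(2\chi-\chi_0)\bigr],\\
U/y&=k+y_*\nu\cosh(\chi-\chi_0).
\end{align*}
The root exists exactly when the minimum is not positive, that is,
\begin{align}
\text{(a)}\quad-s&\ge\frac{Q^2}{2b^2}(\beta+\lambda+\nu),\label{ba}\\
\text{(b)}\quad-k&\ge Q\nu/b.\label{bb}
\end{align}

The nonsingular solutions (\ref{rot}) violate causality. If $y_0$ is a double
root, the range of $w$ is infinite. Otherwise $y$ comes from infinity to $y_0$
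and returns. Since $B$ decreases, $U\le\lambda(y^2-y_0^2)$, and the range of
$w$ has length
\[
\int_{y_0}^\infty\frac{dy}{y\sqrt U}\ge\frac{\pi}{2\sqrt\lambda\,y_0}
>\frac{\pi}{2\sqrt{-s}},
\]
where we used $-s=\lambda y_0^2+B(y_0)$. So $g_{\theta\theta}/r^2$ is a
sinusoid whose phase $2\sqrt{-s}\,w$ changes by more than $\pi$, and it is
negative somewhere. We have shown the following.

\result{3}{In Born-Infeld theory, a solution of Result~1 on its maximal range
of $z$ either has a naked curvature singularity, or has bounded $\mathcal R$
and exists for all real $z$. The second kind exists if and only if $\Lambda<0$
and (\ref{ba}) or (\ref{bb}) holds. For any $\Lambda$, every stationary
circularly symmetric solution with $F_{t\theta}\neq0$, so extended, has a naked
singularity or closed timelike curves.}

Case (b) contains well-behaved solutions. Take $W=0$ and normalize $k=-1$, so
that $\gamma$ is AdS$_2$. The bound (\ref{bb}) is
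\begin{equation}
Q^2|\Lambda|\left(4\alpha+|\Lambda|/b^2\right)\le1 .
\label{bound}
\end{equation}
With global AdS$_2$, the nonsingular solution is geodesically complete. Indeed,
$r^4\gamma_{ij}\dot x^i\dot x^j$ is conserved on a geodesic and $r^2\ge y_0$, so
$\dot z$ is bounded. The projection is a geodesic of AdS$_2$, whose affine
parameter grows at the bounded rate $r^{-2}$.

If (\ref{bound}) is strict, $r$ grows like $e^{\sqrt\lambda|z|}$ at both ends,
so $\zeta=\int dz/r$ has a finite range $|\zeta|<\zeta_0$. A periodic
identification of the patch $|\tau|<\pi/2$ of AdS$_2$ gives, for any $\mu>0$,
\begin{equation}
\begin{split}
&ds^2=r^2\bigl(d\zeta^2-d\tau^2+\mu^2\cos^2\!\tau\,d\theta^2\bigr),\\
&F_{\tau\theta}=Q\mu\cos\tau .
\end{split}
\label{bh}
\end{equation}
Points with $\pi/2-\tau<\zeta_0-|\zeta|$ cannot signal to either infinity. So
(\ref{bh}) is a black hole with a purely angular electric field and bounded
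$\mathcal R$. As in the BTZ black hole, the circles collapse only at the
spacelike boundaries $\tau=\pm\pi/2$. This construction is that of Bak,
Gutperle and Hirano~\cite{BGH} for a massless scalar, and for $b\to\infty$ we
recover the dual of their Janus black hole.

The black hole (\ref{bh}) is time dependent. We now show that giving up
circular symmetry instead does not remove the singularity. Let $\Lambda$ be
arbitrary and let $L$ obey (A). Let $M=\mathbb R\times\Sigma$ be a connected
solution in which $\xi=\partial_t$ preserves $g$ and $\bF$ and the slices
$t=\text{const}$ are spacelike. The field need not be electric. We assume one
of the following:
\begin{itemize}
\item[(i)] $\xi$ is timelike, and $\Sigma$ is any surface;
\item[(ii)] $\Sigma$ is an open annulus, and every orbit of $\xi$ is joined to
every other by a future timelike curve.
\end{itemize}
Condition (ii) expresses the absence of horizons, and it allows ergoregions.
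The one-form $\be=i_\xi\bF$ is closed and descends to $\Sigma$. The invariant
meaning of an angular field is that the electromotive force
\begin{equation}
\mathcal E=\oint_c\be
\end{equation}
is nonzero for some loop $c$. In~\cite{K}, $\mathcal E=2\pi E_0$.

We will use the null splitting theorem of Galloway~\cite[Theorem~4.1]{G}. It
concerns a null geodesically complete space-time with $\mathrm{Ric}(K,K)\ge0$
for all null $K$. It states that an inextendible achronal null geodesic of such
a space-time lies in a smooth, closed, achronal, totally geodesic null
hypersurface. The use of covering spaces and fastest causal curves is borrowed
from topological censorship~\cite{GSWW}.

Suppose that $\mathcal E\ne0$ and that $M$ is null geodesically complete. We
reach a contradiction in five steps.

\emph{Step 1: reduction.} In case (i), pass to an orientable cover of $\Sigma$,
doubling $c$ if necessary. Then pass to the cover whose fundamental group is
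generated by $c$. This group is infinite because $\mathcal E\ne0$, so the cover
is an annulus. Any path in it lifts to a timelike curve if $t$ grows fast
enough. So we may assume (ii). The function $\varepsilon g(f,\xi)$ is constant,
because $\varepsilon f$ is closed and invariant. Integrating (\ref{twist})
around $c$ then gives
\begin{equation}
g(f,\xi)=0,\quad\text{that is,}\quad \xi\wedge\bF=0 .
\label{noB}
\end{equation}

\emph{Step 2: an achronal null geodesic.} Write
$\Sigma=\{(l,\theta)\}=\mathbb R\times S^1$. Among the future causal curves
from $l=-N$ to $l=N$, minimize the elapsed $t$. It suffices to consider curves
in $|l|\le N$ which start at $t=0$. They are uniformly Lipschitz in $t$, so a
minimizer $\eta_N$ exists.

The curve $\eta_N$ is achronal. Otherwise its end point would lie in the open
timelike future of its initial point, and so would a slightly earlier point of
the same orbit. Hence $\eta_N$ is a null geodesic. Translate it in time so that
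it meets $l=0$ at $t=0$. A subsequence of these points and tangent directions
converges, and defines a complete null geodesic $\eta$. Each compact segment of
$\eta$ is a limit of segments of the $\eta_N$, so $\eta$ is achronal. Let $S$ be
the connected hypersurface through $\eta$ given by Galloway's theorem.

\emph{Step 3: every orbit meets $S$.} Fix $o\in S$. The positive time
translations which move $o$ into $I^+(o)$ form a nonempty open set closed under
addition, so they include all large ones. By (ii), for any compact
$\Sigma_0\subset\Sigma$, the set $\{t\}\times\Sigma_0$ therefore lies in
$I^+(o)$ for large $t$. Likewise it lies in $I^-(o)$ for large $-t$. Neither of
$I^\pm(o)$ meets the achronal set $S$. So every loop in $M$ can be translated
off $S$, and no loop crosses $S$ exactly once. Hence $S$ separates $M$. The
connected sets $I^\pm(o)$ lie on opposite sides, and every orbit meets $S$.

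\emph{Step 4: $\xi$ is transverse to $S$.} Let $K$ generate $S$, so that
$\nabla_XK=\omega(X)K$ for $X$ tangent to $S$, with a smooth one-form $\omega$.
The Raychaudhuri equation and (\ref{ric}) give $g(f,K)=0$. Hence $f$ is tangent
to $S$, and $i_K\bF=\hat EK$ for a smooth function $\hat E$ with
$\hat E^2=f_\mu f^\mu=E^2$.

The form $\varepsilon f|_S$ is closed and annihilates $K$, so it is invariant
along $K$. Its square is $(p_{,E})^2g|_S$, and $g|_S$ is invariant too. By (A),
$K(\hat E)=0$.

Put $\psi=g(\xi,K)$. Contracting (\ref{noB}) with $K$ gives
\begin{equation}
\psi\,\bF=\hat E\,\xi\wedge K .
\label{psiF}
\end{equation}
Where $\psi\neq0$, a further contraction with $\xi$ gives
$\be|_S=-\hat E\,\xi|_S$. The Killing equation gives
\[
d\xi(K,X)=-2g(\nabla_X\xi,K)=2\psi\,\omega(X)-2X(\psi).
\]
So $d\be(K,X)=0$ reads
$\psi\,d\hat E+2\hat E\,d\psi=2\hat E\psi\,\omega$, or
\begin{equation}
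d(\hat E\psi^2)=2\hat E\psi^2\,\omega .
\end{equation}
This holds trivially where $\psi=0$, so it holds on all of $S$. It is linear in
$\hat E\psi^2$, which therefore vanishes everywhere or nowhere.

In the first case, (\ref{psiF}) gives $\bF=0$ at all points with $\psi\ne0$.
These are the regular points of the projection $S\to\Sigma$. By Step~3 and
Sard's theorem, their images are dense. Then $\bF\equiv0$, contrary to
$\mathcal E\neq0$. Thus $\hat E$ and $\psi$ have no zeros. The orbits cross the
separating surface $S$ always in the same direction, so each crosses it once,
and $S$ is a graph over $\Sigma$.

\emph{Step 5: a closed null curve.} Define $u$ on $M$ by $u|_S=0$ and
$\xi(u)=1$, and take $K=-\nabla u$. This vector field is affinely geodesic, and
so it is complete. Changing the sign of $\bF$ if necessary, we have
$\hat E=E>0$ and $\be(K)=E$. The vector field $Z=K/E$ is also complete, because
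$K(E)=0$.

The sheets are spanned by $\xi$ and $K$, so $E$ is constant on them, and $n=dz$
locally. With $dv=\be$, the coordinate vectors of $(u,v,z)$ are $(\xi,Z,n)$.
The metric has the form (\ref{kundt}) with $Q=1$ and $H=E\,g(\xi,\xi)$, and
nothing depends on $u$. By (\ref{H1}), $k=\frac12Z(Z(H))$ is constant and
\[
d\bigl(Z(H)\bigr)=2k\,\be .
\]
The function $Z(H)$ is globally defined and $\mathcal E\ne0$, so $k=0$.
Equations (\ref{e1}) and (\ref{e2}) now show that the global function
$\Theta=-E'/2E$ obeys
\begin{equation}
Z(\Theta)=0,\qquad\Theta'=-\varepsilon E^2<0 .
\label{mono}
\end{equation}

Lift $c$ to a loop $c:[0,1]\to S$. Let $\Phi$ be the flow of $Z$, which
preserves $\be$, and set
\[
\tilde c(a)=\Phi_{-J(a)}\,c(a),\qquad J(a)=\int_{c|_{[0,a]}}\be .
\]
Then $\be$ vanishes on the tangent of $\tilde c$, so $\tilde c$ lies in one
integral curve of $n$. By (\ref{mono}), $\Theta$ is strictly monotonic on that
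integral curve, and it takes the same value at the two ends of $\tilde c$.
Hence the ends coincide: $\Phi_{-\mathcal E}\,c(0)=c(0)$. Since
$\mathcal E\neq0$, this is a closed null curve. That is impossible, because $t$
is strictly monotonic on causal curves. We have proved the following.

\result{4}{For any $\Lambda$ and any $L$ obeying (A), a stationary solution
$\mathbb R\times\Sigma$ with spacelike slices which satisfies (i) or (ii), and
has $\mathcal E\neq0$ for some loop, is null geodesically incomplete.}

The topology alone does not force this conclusion. When equality holds in
(\ref{bound}), $r$ can be constant and $z$ periodic. This gives a complete
static solution AdS$_2\times S^1$ with annular $\Sigma$, nonzero field and
$\mathcal E=0$.

Nor can a smooth stationary horizon take the place of the singularity. On a
totally geodesic null hypersurface tangent to $\xi$, the vector $f$ is tangent
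as in Step~4, so $\bF$ and $\be$ pull back to zero. Therefore no loop with
$\mathcal E\neq0$ is homologous to a section of such a horizon. Result~4 makes
no claim about space-times with further horizons elsewhere.

Finally, we examine the energy conditions. By (\ref{T}), the energy density is
$\rho$ and the principal pressures are $p$ and $-\rho$. For the Born-Infeld
field, (\ref{rp}) gives $0<p<\rho$. So the weak and dominant energy conditions
hold for all Born-Infeld solutions of Results~1 and~2, and the black hole
(\ref{bh}) needs no exotic matter. The mean pressure $(p-\rho)/2$ is negative,
which is the violation of the causal energy condition noted in~\cite{K}. It
occurs in singular and nonsingular solutions alike.

In summary, we have integrated two classes of $2+1$ Einstein-NED solutions for
a general Lagrangian and any $\Lambda$. They contain the general rotating
solution (\ref{rot}) with an angular field, exact waves, and solutions with no
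Killing vector. The solution of~\cite{K} is the member $m=j=0$ of the
elementary family (\ref{elem}). Its incompleteness is caused by the stationary
electromotive force, and under (i) or (ii) it survives any change of $\Lambda$,
of the Lagrangian within (A), or of the spatial symmetry. With time dependence
and $\Lambda<0$, a Born-Infeld black hole with bounded curvature can carry an
angular field whenever (\ref{bound}) holds strictly.

\section*{Acknowledgments}

This work builds on the problem posed in~\cite{K}. It owes the black hole
construction to~\cite{BGH}, and the main tool for Result~4 to~\cite{G}.

\end{multicols}

\end{document}
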